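\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TC}{T_{crit}}
\newcommand{\TEx}{T_{exit}}
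\newcommand{\Hm}{\dot H^{-1/2}}

\title{Local Dynamics Near Unstable NLS Solitons\\ with Short-Range Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combet, Tsai and Zwiers proved that a solution of NLS which starts close in $H^1\cap L^1$ to a branch of unstable solitons either converges to a soliton or escapes from the branch. They need the lowest power $m_1$ of the nonlinearity to exceed a threshold larger than the Strauss exponent. We prove the dichotomy for all $m_1$ above the Strauss exponent and, for radial data, in a range that extends below it in every dimension $N\ge2$. For $N=2,3,4$ this is the whole short range $m_1>1+\frac2N$. We keep their spectral assumption but assume no dispersive estimate. The convergent solutions are those on a Lipschitz hypersurface, and they scatter in $H^1$. For this conclusion the exponent $1+\frac2N$ is optimal.
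\end{abstract}

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation and solitons}

This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u-V_0u+g(u)=0,\qquad g(u)=f(|u|^2)u,\qquad u(0)=u_0\in H^1(\R^N),
\end{equation}
in dimension $N\ge2$. The function $f$ is real, of either sign, and $V_0$ is a real Schwartz function, possibly zero. As a map of $\R^2$, $g$ is $C^1$, it is $C^2$ off the origin, and
\begin{equation}\label{Nonlin}
Dg(0)=0,\qquad |D^2g(u)|\lesssim|u|^{m_1-2}+|u|^{m_2-2},\qquad 1<m_1\le m_2<p_{\max}-1,
\end{equation}
where $p_{\max}=\frac{2N}{N-2}\in(2,\infty]$. The problem is locally well posed in $H^1$, and solutions continue while they are bounded in $H^1$ \cite{Kato,Cazenave}. They conserve
\[
M(u)=\frac12\int|u|^2,\qquad E(u)=\frac12\int\Big(|\nabla u|^2+V_0|u|^2-\int_0^{|u|^2}f\Big).
\]
A soliton is a solution $\phi_\omega(x)e^{i\omega t}$ with $\phi_\omega>0$. To exclude translations we work in a \emph{symmetry class}: the functions invariant under a fixed subgroup of $O(N)$ which preserves $V_0$ and $\phi_\omega$. Examples are the radial functions, the even functions and, for suitable $V_0$, all functions.

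We write $\sigma_r=N(\frac12-\frac1r)$, $p=m_2+1$ and $\bka{u,v}=\operatorname{Re}\int u\bar v$. The spaces $L^2_k$ and $H^1_k$ carry the weight $\bka{x}^k$, and the $L^2_{loc}$ norm is that of $L^2_{-1}$.

Combet, Tsai and Zwiers \cite{CTZ} described all solutions that start near an unstable branch of solitons: each one converges to a soliton or leaves a neighbourhood of the branch. Besides spectral and dispersive assumptions, they require
\begin{equation}\label{CTZcond}
m_1>1+\frac2N(1+\sigma_p),\qquad m_1>1+\frac2N\Big(1+\frac{2}{\min\{2,m_1\}+1}\Big).
\end{equation}
These conditions keep $m_1$ away from the Strauss exponent $m_S=\frac{N+2+\sqrt{N^2+12N+4}}{2N}$, which solves $m\sigma_{m+1}=1$. The optimal range is left open in \cite{CTZ}. We enlarge the range in all dimensions, and for radial solutions in dimensions $2,3,4$ we reach the limit of scattering theory.

Section \ref{Sub-Result} states the results and Section \ref{Sub-Context} relates them to earlier work. Section \ref{Sec-Decomp} contains the arguments that hold for every $m_1>1$. The two cases of the dichotomy are treated in Sections \ref{Sec-Conv} and \ref{Sec-Escape}, and optimality in Section \ref{Sec-Long}.

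\subsection{Assumptions \& Main Result}\label{Sub-Result}

Let $\J$ denote multiplication by $-i$, and let $\bL=-\Delta+V_0+\omega-Dg(\phi_\omega)$. The linearized operator is $\J\bL$. It is real-linear, and spectral statements refer to its complexification in the symmetry class. Let $\cI\subset(0,\infty)$ be a compact interval.

\begin{enumerate}
\item There are solitons $\phi_\omega$ for $\omega$ in a neighbourhood of $\cI$, of class $C^2$ in $\omega$ with values in $H^1$, and $\bka{\partial_\omega\phi_\omega,\phi_\omega}\ne0$. The functions $\partial_\omega^a\partial_x^b\phi_\omega$, $a,|b|\le2$, decay exponentially, uniformly in $\omega$.

\item For $\omega\in\cI$, the spectrum of $\J\bL$ off $\pm i[\omega,\infty)$ consists of $0$, with algebraic multiplicity two, and two simple eigenvalues $\pm e_+$, $e_+>0$, with exponentially decaying eigenfunctions $Y_\pm$. The continuous spectrum, endpoints included, carries no eigenvalue or resonance. We understand this in the usual sense of limiting absorption (cf.\ \cite{JK,Schlag}): if $\cP_c$ is the continuous spectral projection, then for some $n_0>N/2$,
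\begin{equation}\label{LAP}
\sup_{\operatorname{Re}z>0}\norm{(z-\J\bL)^{-1}\cP_c}_{L^2_{n_0}\to L^2_{-n_0}}<\infty .
\end{equation}

\item Either $m_1>m_S$, or the symmetry class is radial and
\[
m_1>m_{rad}:=\begin{cases}1+\frac2N,&N=2,3,4,\\ \frac32,&N=5,6,\\ 1+\frac4{N+2},&N\ge7.\end{cases}
\]
\end{enumerate}

The first two assumptions are those of \cite{CTZ}. The third replaces \eqref{CTZcond} and does not involve $m_2$. The fourth assumption of \cite{CTZ}, an $L^{r'}\to L^r$ estimate for $e^{t\J\bL}\cP_c$, is dropped. One has $m_{rad}<m_S$ for every $N$. The lower bounds on $m_1$ compare as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$N$&2&3&4&5&6&7\\ \hline
second condition in \eqref{CTZcond}&$8/3$&$19/9$&1.851&1.697&1.591&1.513\\
$m_S$&2.414&2&1.781&1.643&1.549&1.479\\
$m_{rad}$&2&$5/3$&$3/2$&$3/2$&$3/2$&$13/9$
\end{tabular}
\end{center}

\begin{theorem}\label{Thm}
Let $N\ge2$, suppose that Assumptions 1--3 hold, and fix $r\in(2,p_{\max})$, for instance $r=p$. There are constants $\overline{\alpha_0},C,\mu>0$ and a Lipschitz hypersurface $\cM$ of $H^1$, containing the solitons, with the following property. Let $0<\alpha_0\le\overline{\alpha_0}$, let $\omega_0\in\cI$ with $\operatorname{dist}(\omega_0,\partial\cI)>C\alpha_0$, let $\theta_0\in\R$, and suppose
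\[
0<\alpha:=\norm{u_0-\phi_{\omega_0}e^{i\theta_0}}_{H^1\cap L^1}<\alpha_0 .
\]
\begin{enumerate}
\item {\bf(escape case)} If $u_0\notin\cM$, there are $\TEx<\infty$, $\theta_+\in\R$ and $\omega_+\in\cI$ with $|\omega_+-\omega_0|\le C\alpha_0$ and
\[
\norm{u(\TEx)-\phi_{\omega_+}e^{i\theta_+}}_{L^2_{loc}}=\inf_{\omega\in\cI,\,\theta\in\R}\norm{u(\TEx)-\phi_\omega e^{i\theta}}_{L^2_{loc}}\ge2\alpha_0 .
\]
\item {\bf(convergence case)} If $u_0\in\cM$, the solution exists for all $t\ge0$. There are $\omega_+\in\cI$, $v_+\in H^1$ and a continuous $\theta(t)$ with $|\omega_+-\omega_0|+\norm{v_+}_{H^1}\le C\alpha$ and
\begin{gather}
\norm{u(t)-\phi_{\omega_+}e^{i\theta(t)}}_{L^r}\le C\alpha\bka{t}^{-\mu},\label{Decay}\\
\lim_{t\to\infty}\norm{u(t)-\phi_{\omega_+}e^{i\theta(t)}-e^{it\Delta}v_+}_{H^1}=0.\label{Scatter}
\end{gather}
\end{enumerate}
In the radial class one may take the free rate $\mu=\sigma_r$ whenever $\sigma_r<\frac{N-1}3$, hence for every $r$ if $N\ge4$.
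\end{theorem}

The proof also gives asymptotic stability of large solitons without nonzero eigenvalues.

\begin{proposition}\label{Prop-Stable}
Suppose that the eigenvalues $\pm e_+$ are absent and that the other assumptions hold. Then all data in Theorem \ref{Thm} fall into the convergence case.
\end{proposition}

For $N=2,3,4$ the radial range in Theorem \ref{Thm} cannot be enlarged.

\begin{proposition}\label{Prop-Sharp}
Suppose that Assumptions 1 and 2 hold in the radial class, and that $g(u)=c_0|u|^{m-1}u+o(|u|^m)$ as $u\to0$, with $c_0\neq0$ and $1<m\le1+\frac2N$. For each $\omega_0\in\cI$ there are data with arbitrarily small $\alpha$ whose solutions stay within $C\alpha$ of the orbit of $\phi_{\omega_0}$ in $H^1$ for all $t\ge0$, but satisfy \eqref{Scatter} for no choice of $\omega_+\in\cI$, $\theta(t)$ and $v_+$.
\end{proposition}

Two ranges remain open: $1+\frac2N<m_1\le m_{rad}$ for radial data when $N\ge5$, and $1+\frac2N<m_1\le m_S$ for nonradial data. Also, Proposition \ref{Prop-Sharp} does not decide whether \eqref{Decay} alone survives for long-range powers.

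\subsection{Context and Importance}\label{Sub-Context}

The study of asymptotic stability goes back to Soffer--Weinstein \cite{SW} and Buslaev--Perelman \cite{BP}. Apart from \cite{CTZ}, three groups of results are close to ours.

\begin{enumerate}
\item Small solitons of a linear potential.

Kirr, Zarnescu and M{\i}zrak \cite{KZ,KM3,KM4} prove convergence to the family of small solitons for $m_1>\frac52$ when $N=2$, and for $m_1>m_S$ when $N=3,4,5$. These are the lowest powers that we know in the published literature for $N\geq2$.

\item Large solitons.

For the cubic equation in $\R^3$, invariant manifolds of converging solutions were built by Schlag \cite{Schlag} and Beceanu \cite{Bec}, and Nakanishi and Schlag \cite{NS} classified the nearby radial dynamics. Cuccagna \cite{Cuc14} points out that small solitons obstruct an $H^1$ scattering theory for focusing $L^2$-subcritical powers, and suggests that weighted data should allow $\frac53<m<\frac73$ in $\R^3$. Proposition \ref{Prop-Stable} reaches the exponent $\frac53$ for radial data, in the absence of internal modes and without weights. On the line, virial arguments handle $L^2$-subcritical powers; see \cite{CM}.

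\item The zero solution.

Small data in $H^1\cap L^{(m+1)/m}$ scatter for $m>m_S$ \cite{Strauss}, while scattering fails for $m\le1+\frac2N$ \cite{Barab}. Lower powers than $m_S$ have been reached with weighted data: see Cazenave--Weissler \cite{CW}, Ginibre--Ozawa--Velo \cite{GOV}, Nakanishi--Ozawa \cite{NO} and, recently, \cite{BFGV}. Radial data in negative Sobolev spaces are treated in \cite{GW}.
\end{enumerate}

Our proof has two parts. Lemma \ref{Lem-Transfer} reduces the effect of the soliton to a localized source in the free equation, at no cost in time-weighted $L^2$ norms. It remains to control small solutions of NLS with such a source. Above $m_S$ we use time-weighted Strichartz estimates, in the spirit of \cite{Foschi}. For $N\ge7$ we use the operator $x+2it\nabla$, as in \cite{CW}.

The main work is the radial case with $N\le6$, where the data lack the weights used in \cite{CW,GOV,NO}. We use instead that the part of a radial $H^1\cap L^1$ function lying at $|x|\sim R$ has $\Hm$ norm at most about $R^{-(N-1)/2}$, for $N\le4$. Such a norm scales like $L^1$ and matches the local smoothing estimate. We propagate it by a paralinearization \cite{Bony} adapted to $x+2it\nabla$; Besov norms built on that operator appear in \cite{GOV}. The construction of $\cM$ is a standard cone argument, as in \cite{BJ,NS}.

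\section{Decomposition and Algebraic Relations}\label{Sec-Decomp}

This section uses only Assumptions 1 and 2. Lowering $m_1$ and raising $m_2$ preserves \eqref{Nonlin}, so we assume $m_1\le1+\frac4N\le m_2$. We fix $\omega_*\in\cI$ and treat all $\omega_0$ in a neighbourhood of $\omega_*$. Finitely many such neighbourhoods cover $\cI$. \emph{From now on the initial time is $t=1$.} Throughout, $d=\min\{N,4\}$.

\subsection{Linearized Operator}

Write $\phi_*=\phi_{\omega_*}$, and let $\bL$, $Y_\pm$, $e_+$, $\cP_c$ refer to $\omega_*$. Put
\[
A=\J\bL=A_0+\bV,\qquad A_0=\J(-\Delta+\omega_*).
\]
The ranges of the spectral projections of $A$ for $\{0\}$, for $\{\pm e_+\}$ and for the continuous spectrum are mutually orthogonal for the forms $\bka{\J\cdot,\cdot}$ and $\bka{\bL\cdot,\cdot}$. Also $\bka{\bL Y_\pm,Y_\pm}=0$.

With $n=n_0+N+3$, we measure local size and localized sources by
\[
\norm{\xi}_{\cY}=\norm{\bka{x}^{-n}\xi}_{L^p},\qquad\norm{G}_{\cY'}=\norm{\bka{x}^nG}_{L^{p'}} .
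\]
For large $k$ we have $\cY\subset L^2_{-k}$ and $L^2_k\subset\cY'$. In mixed norms the time exponent comes first. We use the Strichartz estimates \cite{KT} for the pairs $(q_l,l)$, $q_l=2/\sigma_l$, where $2\le l\le p_{\max}$ and $l<\infty$. We also use the Christ--Kiselev lemma \cite{CK}: a bounded integral operator from $L^a_t$ to $L^b_t$, $a<b$, remains bounded when restricted to $s<t$.

Let $P_{\le\Lambda}$ be a smooth radial frequency cutoff and $P_{>\Lambda}=1-P_{\le\Lambda}$. For $\Lambda\ge1$,
\begin{equation}\label{HighFreq}
\norm{P_{>\Lambda}e^{it\Delta}}_{\cY'\to\cY}\lesssim|t|^{-\sigma_p}\bka{\Lambda t}^{-3},\qquad\norm{P_{>1}e^{it\Delta}F}_{L^2\cY}\lesssim\norm{F}_2 .
\end{equation}
Indeed, $P_{>\Lambda}$ is $\Lambda^{-3}$ times a sum of third derivatives composed with convolutions that are uniformly bounded on $\cY$. Applying $2it\nabla e^{it\Delta}=[e^{it\Delta},x]$ three times, and then the free $L^{p'}\to L^p$ estimate, gives the first bound. The second follows by $TT^*$, because $\sigma_p<1$.

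\begin{lemma}[Local Decay]\label{Lem-Local}
For $0\le\gamma<\frac{d-1}2$, uniformly on all intervals $[1,T_*]$,
\[
\Big\|t^\gamma\int_1^te^{(t-s)A}\cP_cG(s)\,ds\Big\|_{L^2\cY}\lesssim\norm{t^\gamma G}_{L^2\cY'} .
\]
\end{lemma}

\begin{proof}
We remove the discrete spectrum by a finite-rank change, as in \cite{Bec}. Let $\tilde A=A\cP_c-(1-\cP_c)=A_0+\tilde\bV$. Then $\tilde\bV:L^2_{-k}\to L^2_k$ for all $k$, and $e^{t\tilde A}\cP_c=e^{tA}\cP_c$. It suffices to bound $UG=\int_1^te^{(t-s)\tilde A}G(s)\,ds$.

We first do so with $L^2_{n_0}$ and $L^2_{-n_0}$ in place of $\cY'$ and $\cY$. Operator norms are taken between these spaces. Let $\cR$ and $\cR_0$ be the resolvents of $\tilde A$ and $A_0$. By \eqref{LAP}, $\cR$ is bounded and analytic in $\operatorname{Re}z>0$. The Laplace transform of $UG$ is $\cR\hat G$, so the Paley--Wiener theorem gives the case $\gamma=0$. The resolvent identity gives $\cR'=(1+\cR\tilde\bV)\cR_0'(1+\tilde\bV\cR)$, and hence
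\[
\norm{\cR''}\lesssim\norm{\cR_0''}+\norm{\cR_0'}^2 .
\]
In $\cR_0^{(j)}(z)=\int_0^\infty(-t)^je^{-zt}e^{tA_0}dt$, the part $t\le1$ is bounded. For $t\ge1$, $e^{tA_0}$ has Hilbert--Schmidt norm $O(t^{-d/2})$. Take $z=T^{-1}+iy$, $T\ge1$, and apply the Hausdorff--Young inequality for Hilbert space valued functions. The part $t\geq1$ of $\cR_0''$ is $O(T^{(5-d)/2})$ in $L^2_y$. That of $\cR_0'$ is $O(T^{(5-d)/4})$ in $L^4_y$, since $t^{1-d/2}\le t^{(2-d)/4}$. So convolution of $G$ with $t^2e^{-t/T}e^{t\tilde A}1_{t>0}$ has $L^2_t$ norm at most $C\norm G_{L^2_t}+CT^{(5-d)/2}\norm G_{L^1_t}$.

On $[T/2,2T]$, the function $t^{-2}e^{t/T}$ is a superposition of characters $e^{iyt}$ of total mass $O(T^{-2})$. Therefore, if $G$ is supported in $[T',2T']$ and $4\le4T'\le T$,
\[
\norm{UG}_{L^2_t(T,2T)}\lesssim T^{-\frac{d-1}2}(T')^{\frac12}\norm G_{L^2_t}\le(T'/T)^{\frac{d-1}2}\norm G_{L^2_t}.
\]
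Schur's test over dyadic $T,T'$ gives the weighted bound.

Now let $G$ take values in $\cY'$, and put $U_0G=\int_1^te^{(t-s)A_0}P_{>1}G\,ds$. By \eqref{HighFreq} and $\gamma<\frac32$, $U_0$ satisfies the estimate of the lemma. The difference $\xi=UG-U_0G$ equals $U(P_{\le1}G+\tilde\bV U_0G)$, so it is controlled in $L^2_{-n_0}$ by the first part. This controls $P_{\le1}\xi$ in $\cY$, and also $P_{>1}\xi=U_0(P_{\le1}G+\tilde\bV U_0G+\tilde\bV\xi)$.
\end{proof}

\begin{lemma}\label{Lem-Coercive}
If $\eta=\cP_c\eta$, then $\bka{\bL\eta,\eta}\gtrsim\norm\eta_{H^1}^2$. The group $e^{tA}\cP_c$ is uniformly bounded on $L^2$.
\end{lemma}

\begin{proof}
The vectors $\eta=\int\varphi(s)e^{(2-s)A}\cP_c\xi\,ds$, with $\xi\in C_c^\infty$ and $\varphi\in C_c^\infty(1,3)$, are dense in $\cP_cH^1$. For these, Lemma \ref{Lem-Local} gives $\norm{e^{tA}\eta}_\cY\to0$ along a sequence of times. The form $\bka{\bL\cdot,\cdot}$ is conserved by $e^{tA}$, and its potential part is $O(\norm\cdot_\cY^2)$. Hence it is nonnegative on $\cP_cH^1$. A null vector is $\bL$-orthogonal to all of $H^1$, so it lies in $\ker A$ and vanishes. As the potential part is compact, the form is coercive. Thus $e^{tA}\cP_c$ is uniformly bounded on $H^1$. It is uniformly bounded on $H^{-1}$ by duality for $\bka{\J\cdot,\cdot}$, and on $L^2$ by interpolation.
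\end{proof}

\subsection{Buslaev-Perelman Estimate}

The next lemma comes from \cite{BP}; see also \cite{Cuc03}. We include a proof for all $N$.

\begin{lemma}\label{Lem-BP}
There is a bounded operator $\hat\J$, commuting with $A$ and $\cP_c$, such that $\hat\J^2=-1$ and $\J-\hat\J:L^2_{-k}\to H^1_k$ for all $k$.
\end{lemma}

\begin{proof}
The line $\R+i\omega_*/2$ avoids the spectrum, and the resolvent is $O(\bka z^{-1})$ in a double sector around it. So $\hat\J=\frac1\pi\,\mathrm{p.v.}\!\int(z-A)^{-1}dz$, taken along this line, is $i$ times the difference of the Riesz projections for the spectrum above and below the line. This gives the algebraic properties. The same integral for $A_0$ equals $\J$. On the line, $\cR_0$ is $O(\bka z^{-1})$ on $L^2_k$ and $O(\bka z^{-1/2})$ from $L^2_k$ to $H^1_k$, for every real $k$. Hence
\[
(z-A)^{-1}-\cR_0=\cR_0\big(\bV+\bV(z-A)^{-1}\bV\big)\cR_0
\]
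is $O(\bka z^{-3/2})$ from $L^2_{-k}$ to $H^1_k$. This proves both convergence and the mapping property.
\end{proof}

\subsection{Orthogonality Conditions and Dynamic Equations}\label{Sub-Orth}

By the implicit function theorem, every $u$ near the orbit of $\phi_*$ can be written as
\begin{equation}\label{Decomp}
u=e^{i\theta}(\phi_\omega+\eps),\qquad\bka{\eps,\phi_*}=\bka{\eps,i\partial_\omega\phi_*}=0,\qquad\eps=b_+Y_++b_-Y_-+\eta,\quad\eta=\cP_c\eta .
\end{equation}
This is a $C^1$ chart. The parameters $\theta,\omega,b_\pm$ are $C^1$ functions of finitely many pairings of $u$ with exponentially decaying functions, so they are Lipschitz for the $L^2_{loc}$ norm. Let $\cU$ be the set where $|\omega-\omega_*|+\norm\eps_{H^1}<\delta$. In this section $o(1)$ denotes a constant that tends to zero with $\delta$. A solution in $\cU$ satisfies
\begin{equation}\label{EpsEq}
\begin{gathered}
\partial_t\eps=A\eps+(\dot\theta-\omega_*)\J\eps+i\cN-i(\dot\theta-\omega)\phi_\omega-\dot\omega\,\partial_\omega\phi_\omega,\\
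\cN=g(\phi_\omega+\eps)-g(\phi_\omega)-Dg(\phi_*)\eps .
\end{gathered}
\end{equation}
Integrating \eqref{Nonlin} along a segment gives
\begin{equation}\label{Dg}
|Dg(z)-Dg(z')|\lesssim|z-z'|\sum_{j=1,2}(|z|+|z'|)^{m_j-2}.
\end{equation}
In particular, for every $c>0$,
\begin{equation}\label{DgSmall}
|Dg(\phi_*+z)-Dg(\phi_*)|+|Dg(z)|\le c+C_c|z|^{p-2}.
\end{equation}
By H\"older's inequality, $(\omega,\eps)\mapsto\cN$ has Lipschitz constant $o(1)$ on $\cU$, from $\R\times(L^2\cap L^p)$ to $L^2+L^{p'}$. Pairing \eqref{EpsEq} with $\phi_*$ and $i\partial_\omega\phi_*$ gives a uniformly invertible linear system for $(\dot\omega,\dot\theta-\omega)$. These two quantities are therefore functions of $(\omega,\eps)$ with Lipschitz constant $o(1)$ in the same sense. Pairing also with $\J Y_\mp$, we obtain
\begin{equation}\label{Mod}
|\dot\omega|+|\dot\theta-\omega|+|\dot b_+-e_+b_+|+|\dot b_-+e_+b_-|\le o(1)\norm\eps_\cY .
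\end{equation}

\subsection{Critical Time $\TC$ \& Proof Strategy}

Consider data with
\begin{equation}\label{Data}
|\omega(1)-\omega_*|<\delta/2,\qquad|b_-(1)|+\norm{\eta(1)}_{H^1}\le\alpha,\qquad|b_+(1)|\le2\alpha,\qquad\alpha\ll\delta .
\end{equation}
After multiplying $\alpha$ by a constant, the data of Theorem \ref{Thm} satisfy \eqref{Data}, together with $\norm{\eta(1)}_{L^1}+|\omega(1)-\omega_0|\le\alpha$. Define
\[
\TC=\inf\{t\ge1:|b_+(t)|\ge2\alpha\}\in[1,\infty].
\]

\begin{lemma}\label{Lem-Energy}
There is $c>0$ such that, as long as $|b_+|\le c\delta$, the solution remains in $\cU$ and
\[
|\omega-\omega(1)|+\norm\eps_{H^1}\lesssim\alpha+|b_+| .
\]
In this range, $\frac d{dt}|b_+|\ge\frac12e_+|b_+|$ for $t\ge\TC$.
\end{lemma}

\begin{proof}
We argue while the solution is in $\cU$. Conservation of $M(u)=M(\phi_\omega)+\bka{\phi_\omega-\phi_*,\eps}+M(\eps)$ gives $|\omega-\omega(1)|\le o(1)(\alpha+\norm\eps_2)$. The $C^2$ functional $E+\omega(t)M$ has a critical point at $\phi_{\omega(t)}$ and takes the same value at $u(t)$ and $u(1)$. Hence
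\[
\bka{\bL\eps,\eps}\le C\alpha^2+C|\omega-\omega(1)|^2+o(1)\norm\eps^2_{H^1}.
\]
By Lemma \ref{Lem-Coercive}, $|\omega-\omega(1)|+\norm\eps_{H^1}\lesssim\alpha+|b_+|+|b_-|$. If $|b_-|\ge\max\{\alpha,|b_+|\}$, then \eqref{Mod} shows that $b_-^2$ and $b_-^2-b_+^2$ are both strictly decreasing. So $|b_-|\le\max\{\alpha,|b_+|\}$ at all times. This proves the first bound, which keeps the solution in $\cU$. The second follows from \eqref{Mod}.
\end{proof}

\begin{lemma}\label{Lem-Cone}
Let two solutions stay in $\cU$ on $[1,T]$, and underline the differences of their coordinates. Put $H=|\underline\omega|+|\underline b_-|+\norm{\underline\eta}_2$. If $H(1)\le|\underline b_+(1)|$, then $|\underline b_+(t)|\ge ce^{ct}|\underline b_+(1)|$ on $[1,T]$, with $c>0$ independent of $T$.
\end{lemma}

\begin{proof}
Fix $L$. The Lipschitz bounds of Section \ref{Sub-Orth}, the Strichartz estimates and Gronwall's lemma give, for $t_0\le t\le t_0+L$,
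\[
|\underline\omega(t)-\underline\omega(t_0)|+\norm{\underline\eps(t)-e^{(t-t_0)A}\underline\eps(t_0)}_2\le C_L\,o(1)\big(H(t_0)+|\underline b_+(t_0)|\big).
\]
Suppose $H(t_0)\le|\underline b_+(t_0)|$. For small $\delta$, Lemma \ref{Lem-Coercive} yields
\[
H(t)\le C_1|\underline b_+(t_0)|,\qquad|\underline b_+(t)|\ge\tfrac12e^{e_+(t-t_0)}|\underline b_+(t_0)|,
\]
with $C_1\ge1$ independent of $L$. Choose $e^{e_+L}=4C_1$ and iterate.
\end{proof}

\begin{proposition}\label{Prop-Manifold}
Fix the initial values of $\theta,\omega,b_-,\eta$ as in \eqref{Data}. For each $T_*\ge1$ there is exactly one value $b_+(1)=b(T_*)$ in $[-2\alpha,2\alpha]$ for which $\TC>T_*$ and $b_+(T_*)=0$. It depends continuously on $T_*$. As $T_*\to\infty$ it tends to the only value $\mathfrak b(\omega,b_-,\eta)$ for which $\TC=\infty$. The function $\mathfrak b$ is independent of $\alpha$, and it is Lipschitz for $|\omega|+|b_-|+\norm\eta_2$.
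\end{proposition}

\begin{proof}
By Lemma \ref{Lem-Energy}, $|b_+|$ crosses the level $2\alpha$ transversally. So $b_+(\min\{T_*,\TC\})$ is a continuous function of $b_+(1)$, equal to $\pm2\alpha$ at $\pm2\alpha$. It has a zero, which is unique by Lemma \ref{Lem-Cone}.

If $T_k\to T_*\le\infty$, any limit point of $b(T_k)$ gives a solution with $|b_+|\le2\alpha$ up to time $T_*$, and with $b_+(T_*)=0$ if $T_*$ is finite. By transversality it does not reach the level $2\alpha$. Finally, by Lemma \ref{Lem-Cone}, two solutions which stay in $\cU$ forever satisfy $|\underline b_+(1)|\le H(1)$. All the assertions follow.
\end{proof}

Near $\omega_*$ we define $\cM$ to be the graph $b_+=\mathfrak b(\omega,b_-,\eta)$. By Lemma \ref{Lem-Energy}, solutions on the graph stay within $C\alpha$ of one soliton orbit, and all others move a fixed distance away from it. So the graphs for different $\omega_*$ agree near the branch. The case $\TC=\infty$ is the subject of Section \ref{Sec-Conv}, and $\TC<\infty$ that of Section \ref{Sec-Escape}.

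\subsection{Tracking-Error Equation}

Take a smooth radial partition of unity $1=\sum_R\chi_R$, $R=1,2,4,\dots$. Here $\chi_1$ is supported in $|x|\le2$, and for $R\ge2$, $\chi_R=\chi_*(\cdot/R)$ with $\chi_*$ supported in $\frac12\le|x|\le2$. Let $\chi$ be either $1$ or $1-\chi_1$. With $\Phi=e^{i\theta}\phi_\omega$, the tracking error $v=u-\Phi=e^{i\theta}\eps$ solves
\begin{gather}
i\partial_tv+\Delta v+\chi g(v)=S:=\Sigma(v)+S_0,\label{vEq}\\
\Sigma(z)=V_0z-g(\Phi+z)+g(\Phi)+\chi g(z),\qquad S_0=e^{i\theta}\big((\dot\theta-\omega)\phi_\omega-i\dot\omega\,\partial_\omega\phi_\omega\big).\notag
\end{gather}
Harnack's inequality and interior gradient estimates give $|\nabla\phi_\omega|\lesssim\phi_\omega$. With \eqref{Dg} we get, for all $k$,
\[
|D_z\Sigma|+|z|^{-1}|\nabla_x\Sigma|\lesssim\bka x^{-k}(1+|z|^{p-2}).
\]
Let $\cD_0=\nabla$ and $\cD_1=\Gamma:=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}$. For $\xi,\xi'$ in a bounded subset of $L^p$, it follows that
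\begin{equation}\label{Source}
\begin{gathered}
\norm S_{\cY'}\lesssim\norm v_\cY,\qquad\norm{\Sigma(\xi)-\Sigma(\xi')}_{\cY'}\lesssim\norm{\xi-\xi'}_\cY,\\
\norm{\cD_j(\Sigma(\xi)+S_0)}_{\cY'}\lesssim t^j(\norm\xi_\cY+\norm v_\cY)+\norm{\bka x^{-1}\cD_j\xi}_\cY .
\end{gathered}
\end{equation}
We compare $v$ with the function obtained by deleting $S$ from Duhamel's formula:
\begin{equation}\label{Zeta}
\zeta(t)=e^{i(t-1)\Delta}v(1)+i\int_1^te^{i(t-s)\Delta}\chi g(v)\,ds,\qquad v=\zeta-i\int_1^te^{i(t-s)\Delta}S\,ds .
\end{equation}

\begin{lemma}[Transfer]\label{Lem-Transfer}
Let $T_*<\TC$. On $[1,T_*]$ we have
\begin{equation}\label{Deriv}
\norm{\cD_jS}_{L^2\cY'}\lesssim\norm{t^jv}_{L^2\cY}+\norm{P_{>1}\cD_j\zeta}_{L^2\cY},\qquad j=0,1.
\end{equation}
If moreover $b_+(T_*)=0$, $0\le\gamma<\frac{d-1}2$ and $\delta$ is small depending on $\gamma$, then
\begin{equation}\label{Transfer}
\norm{t^\gamma v}_{L^2\cY}+\norm{t^\gamma S}_{L^2\cY'}\lesssim\alpha+\norm{t^\gamma\zeta}_{L^2\cY}.
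\end{equation}
\end{lemma}

\begin{proof}
The left sides are finite by the local theory. For $\Lambda\geq4$ we have $\norm{\bka x^{-1}P_{\le\Lambda}\cD_jv}_\cY\lesssim\Lambda t^j\norm v_\cY$. By \eqref{Zeta} and \eqref{HighFreq},
\[
\norm{P_{>\Lambda}\cD_jv}_{L^2\cY}\lesssim\norm{P_{>1}\cD_j\zeta}_{L^2\cY}+\Lambda^{\sigma_p-1}\norm{\cD_jS}_{L^2\cY'} .
\]
Insert these in \eqref{Source} and take $\Lambda$ large. This proves \eqref{Deriv}.

For \eqref{Transfer}, note that $|\cN-\chi g(\eps)|\lesssim e^{-c|x|}(1+|\eps|^{p-2})|\eps|$ by \eqref{Dg}. Using this outside a large ball, and \eqref{DgSmall} inside it, we get $\norm{\cN-\chi g(\eps)}_{\cY'}\le o(1)\norm\eps_\cY$. Put $\xi=\eps-e^{-i\theta}\zeta$, so that $\xi(1)=0$. By \eqref{EpsEq},
\begin{align*}
\partial_t\xi&=\big(A+(\dot\theta-\omega_*)\hat\J\big)\xi+G,\\
G&=\bV e^{-i\theta}\zeta+(\dot\theta-\omega_*)(\J-\hat\J)\xi+i(\cN-\chi g(\eps))-ie^{-i\theta}S_0 .
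\end{align*}
Lemma \ref{Lem-BP} and \eqref{Mod} give $\norm G_{\cY'}\le C\norm\zeta_\cY+o(1)\norm\eps_\cY$. With $\vartheta=\theta-\omega_*t$,
\[
\cP_c\xi(t)=\int_1^t\big(\cos(\vartheta(t)-\vartheta(s))+\sin(\vartheta(t)-\vartheta(s))\hat\J\big)e^{(t-s)A}\cP_cG(s)\,ds .
\]
The scalar factors split into products of bounded functions of $t$ and of $s$, and $\hat\J$ and $\cP_c$ are bounded on $\cY$. So Lemma \ref{Lem-Local} gives
\[
\norm{t^\gamma\eta}_{L^2\cY}\le C\norm{t^\gamma\zeta}_{L^2\cY}+o(1)\norm{t^\gamma\eps}_{L^2\cY}.
\]
In \eqref{Mod}, integrate $b_-$ forward from $1$ and $b_+$ backward from $T_*$. This gives $\norm{t^\gamma b_\pm}_{L^2}\le C\alpha+o(1)\norm{t^\gamma\eps}_{L^2\cY}$. Add the estimates and absorb the small terms.
\end{proof}

\section{Convergence Case}\label{Sec-Conv}

\subsection{Hypotheses and First Estimates}\label{Sub-Hyp}

Put $W=1_{\operatorname{supp}\chi}(|v|^{m_1-1}+|v|^{m_2-1})$ and
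\[
\cS=L^\infty L^2\cap L^{q_p}L^p,\qquad\cS'=L^1L^2+L^{q_p'}L^{p'},\qquad\cQ=L^1L^\infty+L^{\frac1{1-\sigma_p}}L^{\frac p{p-2}} .
\]
Then $\cQ\cdot\cS\subset\cS'$, and $\cQ$ contains $L^aL^b$ whenever $\frac2a+\frac Nb=2$ and $b\ge\frac p{p-2}$.

\begin{proposition}\label{Prop-Apriori}
Suppose that Assumption 3 holds. There are $\gamma,c>0$, $0<\mu\le2\gamma$, and a choice of $\chi$ with the following property. If \eqref{Data} holds, $\norm{\eta(1)}_{L^1}\le\alpha$, $\alpha$ is small and $\TC=\infty$, then on $[1,\infty)$
\begin{equation}\label{Apriori}
\norm{t^\gamma v}_{L^2\cY}+\norm{t^\mu v}_{L^\infty L^r}\lesssim\alpha,\qquad\norm W_\cQ\lesssim\alpha^c .
\end{equation}
In the radial class, $\mu=\sigma_r$ if $\sigma_r<\frac{N-1}3$.
\end{proposition}

By Proposition \ref{Prop-Manifold}, continuous dependence in $H^1$ and Fatou's lemma, it is enough to prove \eqref{Apriori} uniformly on intervals $[1,T_*]$ for the solutions with
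\[
b_+(1)=b(T_*),\qquad\eta(1)\in\cP_cC_c^\infty .
\]
These solutions satisfy \eqref{Transfer}, and $\norm{v(1)}_{L^1}+\norm v_{L^\infty H^1}\lesssim\alpha$. Their data lie in $H^2\cap L^2_2$. The $H^2$ regularity persists \cite{Kato}, \cite[Section 5.3]{Cazenave}. The weight persists too, since $\frac d{dt}\norm u_{L^2_2}^2\lesssim\norm u_{L^2_2}^2+\norm u_{H^2}^2$. Thus $e^{-it\Delta}v(t)$ is continuous in $(t,T_*)$ with values in $H^1$, and locally bounded in $H^2\cap L^2_2$.

In each of the three cases below we choose a norm $\cX=\cX(T_*)$ of $v$ on $[1,T_*]$. It is continuous in $T_*$ by the last remark, and $\cX(1)\lesssim\alpha$. We prove that
\begin{equation}\label{Boot}
\cX\le1\quad\Longrightarrow\quad\cX\lesssim\alpha+(\alpha+\cX)^{1+c}.
\end{equation}
For small $\alpha$ this gives $\cX\lesssim\alpha$ for all $T_*$. A small exponent $\kappa>0$ will appear. It is fixed before $\delta$ and $\alpha$, and implicit constants may depend on it.

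\subsection{Improved Estimates above the Strauss Exponent}

Let $m_1>m_S$ and $\chi=1$, in any symmetry class. For $l,\tilde l\in(2,p_{\max})$ and $0\le a<\frac12\min\{\sigma_l,\sigma_{\tilde l}\}$,
\begin{equation}\label{WStr}
\Big\|t^a\int_1^te^{i(t-s)\Delta}G\,ds\Big\|_{L^{q_l}L^l}\lesssim\norm{t^aG}_{L^{q'_{\tilde l}}L^{\tilde l'}} .
\end{equation}
To see this, consider the unweighted operator from $s\sim T'$ to $t\sim T\ge4T'$. If $l=\tilde l$, the dispersive estimate bounds it by $(T'/T)^{\sigma_l/2}$. Interpolation with the Strichartz estimate in which one space exponent is $2$ gives $(T'/T)^{\min\{\sigma_l,\sigma_{\tilde l}\}/2}$ in general. Dyadic summation proves \eqref{WStr}.

Let $l_1=m_1+1$, $l_2=p$, and define $l_3\ge p$ by $1/q_{l_3}=\frac12-\kappa$. By H\"older's inequality,
\begin{equation}\label{Holder}
\norm{t^{-2\kappa}\xi}_{L^2\cY}\lesssim\norm\xi_{L^{q_{l_3}}L^{l_3}},\qquad\norm G_{L^{q'_{l_3}}L^{l_3'}}\lesssim\norm{t^{2\kappa}G}_{L^2\cY'} .
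\end{equation}
Put $\sigma=\sigma_{l_1}$, $\gamma=\frac\sigma2-5\kappa$ and $\cX=\sum_{j\le2}\norm{t^\gamma v}_{L^{q_{l_j}}L^{l_j}}$. We claim that
\[
B:=\sum_{j\le2}\Big\|t^{4\kappa}\norm v_{l_j}^{m_j-1}\Big\|_{L^{1/(1-\sigma_{l_j})}_t}\lesssim\cX^c .
\]
For $j=1$, H\"older's inequality applies if $\gamma(m_1-1)-4\kappa>1-\sigma-\frac\sigma2(m_1-1)\ge0$. The second inequality is $m_1\le1+\frac4N$. At $\kappa=0$ the first is $m_1\sigma>1$, that is, $m_1>m_S$. For $j=2$ we have $m_2-1\ge q_p-2$, because $m_2\ge1+\frac4N$. So $\norm v_p^{m_2-1}\lesssim\norm v_p^{q_p-2}$, and it suffices that $4\kappa\le\gamma(q_p-2)$.

The free wave in \eqref{Zeta} is $O(\alpha t^{-\sigma_l})$ in $L^l$. Hence \eqref{WStr} gives
\[
\sum_{j\le3}\norm{t^{\gamma+4\kappa}\zeta}_{L^{q_{l_j}}L^{l_j}}\lesssim\alpha+B\cX .
\]
By \eqref{Holder} and \eqref{Transfer}, the same bound holds for $t^{\gamma+2\kappa}v$ in $L^2\cY$ and for $t^{\gamma+2\kappa}S$ in $L^2\cY'$. Then \eqref{Zeta}, \eqref{Holder} and \eqref{WStr} give $\cX\lesssim\alpha+B\cX$. This is \eqref{Boot}.

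Since $\norm W_\cQ\lesssim B$, only the pointwise decay remains. We have $\norm{\partial_tv}_{H^{-1}}\lesssim\alpha$, so $\norm{v(t)-v(s)}_p\lesssim\alpha|t-s|^{(1-\sigma_p)/2}$. Averaging over an interval of length $h\le1$ that ends at $t\ge2$ gives
\[
\norm{v(t)}_p\lesssim\alpha h^{-1/q_p}t^{-\gamma}+\alpha h^{(1-\sigma_p)/2}.
\]
Optimize in $h$ and interpolate with the $H^1$ bound to obtain \eqref{Apriori}.

\subsection{Improved Estimates for Radial Data, $N\ge7$}

Let $\Theta=e^{i|x|^2/4t}$, so that $\Gamma=2it\,\Theta\nabla\bar\Theta$. Radial functions satisfy
\begin{equation}\label{RadSob}
|x|^{N-1}|F(x)|^2\lesssim\norm F_2\,\norm{\nabla|F|}_2,\qquad\big|\nabla|F|\big|\le\min\{|\nabla F|,t^{-1}|\Gamma F|\}.
\end{equation}
Thus $|x|^2|v(1)|\lesssim\alpha$ for $|x|\ge1$, and the $L^1$ bound gives $\norm{\Gamma v(1)}_2\lesssim\alpha$.

Take $\chi=1$, $\gamma=1$ and $\cX=\norm{\Gamma v}_\cS$. Sobolev's inequality for $\bar\Theta v$ gives $\norm v_{p_{\max}}\lesssim\cX/t$. For $m=m_1,m_2$, it follows that $|v|^{m-1}\in L^aL^{p_{\max}/(m-1)}$ with $\frac1a=1-\frac{(N-2)(m-1)}4$, because $m-1>\frac1a$ is equivalent to $m>1+\frac4{N+2}$. Hence $\norm W_\cQ\lesssim\cX^{m_1-1}$.

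Gauge invariance gives $|\Gamma g(v)|\lesssim W|\Gamma v|$. By the Sobolev and Strichartz inequalities,
\[
\norm{t\zeta}_{L^2L^{2N/(N-4)}}\lesssim\norm{\Gamma\zeta}_{\cS\cap L^2L^{p_{\max}}}\lesssim\alpha+\cX^{m_1}.
\]
Lemma \ref{Lem-Transfer} bounds $\norm{tv}_{L^2\cY}$ and $\norm{\Gamma S}_{L^2\cY'}$ by the same quantity. The endpoint Strichartz estimate in \eqref{Zeta} now gives \eqref{Boot}. Interpolation between $L^2$ and $L^{p_{\max}}$ gives \eqref{Apriori} with $\mu=\sigma_r$.

\subsection{Improved Estimates for Radial Data, $N\le6$}

Here $m_1>1+\frac2d$ and $\chi=1-\chi_1$. Fix $\nu<m_1-1$, with $\nu=1$ if $N=2$ and $\frac2d<\nu<1$ if $N\ge3$. Thus $\frac12<\nu\le1$ and $d\nu\ge2$. For small $\kappa<(1-\sigma_p)/4$, put
\[
\beta=\tfrac{d-1}2-2\kappa,\qquad\gamma=\beta-\kappa,\qquad\tau=\tfrac12+2\kappa .
\]
Below, $R,T\ge1$ are dyadic, $I_T=[T,2T]\cap[1,T_*]$ and $\lambda=R/T$. With $D_x=-i\nabla$, define
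\[
Q_R=e^{it\Delta}\chi_Re^{-it\Delta}=\Theta\,\chi_R(2tD_x)\,\bar\Theta,\qquad v_R=Q_Rv .
\]
So $\bar\Theta v_R$ has frequency about $\lambda$ on $I_T$. We write $v_{\le R}$ and $v_{>R}$ for the partial sums. Our norms are
\begin{gather*}
[F]_I=\norm F_{L^\infty(I;\Hm)}+\sum_{j=1,2}\sup_{\rho>0}\rho^{-1/2}\norm{e^{it\Delta/j}F(t)}_{L^2(I\times\{|x|\le\rho\})},\\
\norm v_{X(I)}=\sup_RR^\beta[\chi_Re^{-it\Delta}v]_I,\qquad\cX=\sup_{1\le t\le T_*}t^{-4\kappa}\norm v_{X([1,t])}.
\end{gather*}
The term $j=2$ will control the part of $Dg(v)v_R$ that involves $\overline{v_R}$. The local smoothing estimate \cite{KPV} says that
\begin{equation}\label{Smooth}
[F]_\R\lesssim\norm F_{\Hm}\quad\text{if $F$ does not depend on $t$.}
\end{equation}

If $\psi\in C_c^\infty$ and $\psi_R=\psi(\cdot/R)$, multiplication by $\psi_R$ is uniformly bounded for the norms $\norm{(R^{-1}+|D_x|)^a\,\cdot}_2$, $|a|\le1$. By Hardy's inequality and duality,
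\begin{equation}\label{Hardy}
\norm{\psi_RF}_{\dot H^{-a}}\lesssim\norm{(R^{-1}+|D_x|)^{-a}F}_2,\qquad0\le a<1 .
\end{equation}
Hardy's inequality also gives $[\chi_RF]_I\lesssim_I\sup_I\big(R^{1/2}\norm{\chi_RF}_2+\norm{\chi_RF}_{\dot H^{1/2}}\big)$. This is $O(R^{-3/2})$ for $F$ bounded in $H^2\cap L^2_2$. Since $\beta<\frac32$, $\cX$ is finite and continuous in $T_*$.

\begin{lemma}[Data]\label{Lem-Data}
$\norm{\chi_Re^{-i\Delta}v(1)}_{\Hm}\lesssim\alpha R^{-\beta}$.
\end{lemma}

\begin{proof}
By \eqref{Hardy} we may take $R$ large. The part $P_{>R/100}v(1)$ contributes $O(\alpha R^{-3/2})$. The kernel of $e^{-i\Delta}P_{\le R/100}$ is $O(R^{-k})$ for $|x|\ge R/4$ and every $k$. So it remains to consider $P_{\le R/100}F$ with $F=1_{|x|\ge R/4}v(1)$. As $F$ is radial, the decay of the Fourier transform of the sphere gives $|\hat F(\xi)|\lesssim\alpha\bka{R\xi}^{-(N-1)/2}$. Finally,
\[
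\int_{|\xi|\le R}|\xi|^{-1}\bka{R\xi}^{1-N}d\xi\lesssim R^{1-N}\log R .\qedhere
\]
\end{proof}

\begin{lemma}[Local Norms]\label{Lem-Norms}
Let $\xi$ be radial with $\norm\xi_{X(I_T)}\le1$, and put $\xi_R^*=\lambda^N\bka{\lambda\,\cdot}^{-10N}*|\xi_R|$. On $I_T$ we have $|\nabla^j(\bar\Theta\xi_R)|\lesssim\lambda^j\xi_R^*$, and in particular $|\Gamma\xi_R|\lesssim R\xi_R^*$. For $l\in\{2,p\}$ and $\rho>0$,
\begin{gather}
\norm{\xi_R^*}_{L^2(I_T;L^l(\rho\le|x|\le2\rho))}\lesssim\rho^{\frac12-\sigma_l}\min\big\{(\lambda\rho)^{\frac{N-1}2},(\lambda\rho)^{\frac{\sigma_l}2}\big\}R^{-\beta},\label{Annulus}\\
\norm{\xi_R^*}_{L^2(I_T;\cY)}\lesssim T^{-\beta}\min\big\{\lambda^{2\kappa},\lambda^{\frac{\sigma_p}2-\beta}\big\},\qquad\norm\xi_{L^2(I_T;\cY)}\lesssim T^{-\beta}.\label{XtoY}
\end{gather}
\end{lemma}

\begin{proof}
The pointwise bounds follow from frequency localization. For $\lambda\rho\ge1$, Minkowski's inequality gives $\norm{\xi_R^*}_{L^2(I_T\times\{|x|\le4\rho\})}\lesssim\rho^{1/2}R^{-\beta}$. The function $\xi_R^*$ is radial, and its values at points within distance $C/\lambda$ are comparable. So passing from $L^2$ to $L^l$ on the annulus costs
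\[
(\lambda\rho^{1-N})^{\frac12-\frac1l}=\rho^{-\sigma_l}(\lambda\rho)^{\sigma_l/N}\le\rho^{-\sigma_l}(\lambda\rho)^{\sigma_l/2}.
\]
For $\lambda\rho<1$, use that $\xi_R^*$ is comparable to a constant on $|x|\le2/\lambda$. This proves \eqref{Annulus}. Summing over dyadic $\rho$ with the weight $\bka\rho^{-n}$, and then over $R$, gives \eqref{XtoY}.
\end{proof}

\begin{lemma}[Source]\label{Lem-Source}
Let $B=\alpha+\norm\zeta_{X([1,T_*])}$. Then $\norm{t^\gamma v}_{L^2\cY}+\cX\lesssim B$.
\end{lemma}

\begin{proof}
By \eqref{XtoY} and \eqref{Transfer}, $\norm{t^\gamma v}_{L^2\cY}+\norm{t^\gamma S}_{L^2\cY'}\lesssim B$.

Let $G$, not necessarily radial, be supported in $I_T$ with $\norm G_{L^2\cY'}=1$. Put $H[G]=\int e^{-it\Delta}G\,dt$. The Strichartz estimate with $1/q_l=\frac12-\kappa^2$ gives $\norm{H[x^aG]}_2\lesssim T^{\kappa^2}$ for $|a|\le2$. If $\psi\in C_c^\infty(\R^N\setminus0)$ and $\psi'=x|x|^{-2}\psi$, then
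\begin{equation}\label{Commute}
\psi_RH[G]=R^{-1}\psi'_R\cdot H[\Gamma G]=R^{-1}\psi'_R\cdot\big(H[xG]+2i\nabla H[tG]\big).
\end{equation}
Apply this once more to the term $H[xG]$. We get
\[
\norm{(R^{-1}+|D_x|)^{-1}\psi_RH[G]}_2\lesssim T^{\kappa^2}\big(TR^{-1}+TR^{-2}+R^{-1}\big)\lesssim T^{\kappa^2}\lambda^{-1}.
\]
Interpolation with $L^2$ and \eqref{Hardy} give $\norm{\psi_RH[G]}_{\Hm}\lesssim T^{\kappa^2}\lambda^{-1/2}$. This bound is immediate for the cutoff $\chi_1$. It used only the $L_t^{q_l'}$ norm of $G$, and $q_l'<2$. So \eqref{Smooth} and the Christ--Kiselev lemma give
\begin{equation}\label{Retard}
\Big[\psi_R\int_1^te^{-is\Delta}G\,ds\Big]_{[1,T_*]}\lesssim T^{\kappa^2}\lambda^{-1/2}\norm G_{L^2\cY'} .
\end{equation}

Let $C_{R,T}$ be the contribution of $1_{I_T}S$ to $R^\beta[\chi_Re^{-it\Delta}v]$ in \eqref{Zeta}, and let $\Lambda$ be large. Suppose first that $\lambda\le\Lambda T^{2\kappa}$. Since $\lambda\ge1/T$ and $-2\kappa\le\beta-\frac12\le1$, \eqref{Retard} gives
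\[
C_{R,T}\lesssim T^{\kappa+\kappa^2}\lambda^{\beta-\frac12}B\le\Lambda T^{4\kappa}B .
\]
If $\lambda>\Lambda T^{2\kappa}$, write $S=S'+S''$ with $S''=\Sigma(v_{\le R})+S_0$. Note that $\norm{v_{\le R}}_p\lesssim\norm v_p$. By \eqref{Source} and \eqref{XtoY}, with norms on $I_T$,
\begin{align*}
\norm{S'}_{L^2\cY'}+R^{-1}\norm{\Gamma S''}_{L^2\cY'}&\lesssim\sum_{R'}\Big(\min\Big\{1,\frac{R'}R\Big\}+\frac1\lambda\Big)\norm{v^*_{R'}}_{L^2\cY}\\
&\lesssim T^{-\beta}\lambda^{-(\beta-\frac12+\kappa)}\norm v_{X(I_T)},
\end{align*}
because $\beta-\frac12+\kappa<\min\{1,\beta-\frac{\sigma_p}2\}$. Apply \eqref{Retard} to $S'$, and to $\Gamma S''$ after the first identity in \eqref{Commute}. This gives
\[
C_{R,T}\lesssim T^{\kappa^2}\lambda^{-\kappa}\norm v_{X(I_T)}\le\Lambda^{-\kappa}T^{-\kappa^2}\norm v_{X(I_T)}.
\]
Both bounds hold with all intervals cut off at any time $t\le T_*$. Summing over $T\le t$,
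\[
\norm v_{X([1,t])}\le C\Lambda t^{4\kappa}B+C\Lambda^{-\kappa}\norm v_{X([1,t])}.
\]
Choose $\Lambda$ so that $C\Lambda^{-\kappa}\le\frac12$.
\end{proof}

The nonlinear term needs two more linear estimates.

\begin{lemma}\label{Lem-Two}
For radial $F$, radial $\psi\in C_c^\infty$, $t\ge1$ and dyadic $\rho\ge2$,
\begin{gather}
\norm{\psi_Re^{-it\Delta}F}_{\Hm}\lesssim R^{1/2}\int|x|^{-N/2}\log(2+R+|x|)\,|F|\,dx,\label{L1}\\
\norm{\chi_\rho\bar\Theta^2v_R}_{L^2(I_T;\Hm)}\lesssim T^{1/2}\rho^{2\kappa}R^{-\beta}\norm v_{X(I_T)}.\label{Conj}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be radial and $\Psi=e^{it\Delta}G$. Radial integration gives $|x|^N|\Psi|^2\lesssim\norm{x\Psi}_2\norm{\nabla|\Psi|}_2$. Also $\norm{x\Psi}_2\le\norm{xG}_2+2t\norm{\nabla G}_2$. With \eqref{RadSob} we obtain
\[
|x|^N|\Psi|^2\lesssim\norm{xG}_2\norm{\nabla G}_2,\qquad|x|^N|\Psi|^2\lesssim|x|\,\norm G_2\norm{xG}_2 .
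\]
Now let $G=\psi_RG_0$ with $G_0$ radial and $\norm{G_0}_{\dot H^{1/2}}\le1$. By the dual of \eqref{Hardy}, both $G$ and $xG/R$ are bounded for the norm $\norm{(R^{-1}+|D_x|)^{1/2}\cdot}_2$. The first inequality therefore gives the bound $O(R)$ for $P_{\le1/R}G$ and for each dyadic frequency block above $1/R$. The second gives $O(R|x|/\Lambda)$ for $P_{>\Lambda}G$. Taking $\Lambda\sim\bka x$, we find $|e^{it\Delta}G|\lesssim R^{1/2}|x|^{-N/2}\log(2+R+|x|)$. This is the dual of \eqref{L1}.

For \eqref{Conj}, put $H=\chi_\rho\bar\Theta^2v_R$ and $F=\chi_Re^{-it\Delta}v$. We have
\[
\norm H_{\Hm}\lesssim\norm{(\rho+|D_x|)^{-1/2}H}_2+\rho^\kappa\norm H_{\dot H^{-1/2-\kappa}} .
\]
The function $\chi_\rho\bar\Theta^2$ is bounded with gradient $O(\rho)$, so the first term is $O(\norm{F}_{\Hm})$. For the second we use \eqref{Hardy} and the identity
\[
e^{-it\Delta}\,\Theta^2D_x\bar\Theta^2\,e^{it\Delta}=-t^{-1}(x+tD_x)=-t^{-1}e^{-it\Delta/2}xe^{it\Delta/2}.
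\]
They give
\[
\norm H_{\dot H^{-1/2-\kappa}}\lesssim\norm{(\rho^{-1}+|x|/t)^{-\frac12-\kappa}e^{it\Delta/2}F(t)}_2 .
\]
Summing over the balls of radius $2^kT/\rho$, $k\ge0$, we see that the $L^2(I_T)$ norm of the right side is at most $CT^{1/2}\rho^\kappa[F]_{I_T}$.
\end{proof}

\begin{lemma}[Nonlinear Term]\label{Lem-Nonlin}
Let $c=(m_1-1-\nu)/48$ and $Z=\alpha+\norm v_{X(I_T)}$. If $\kappa$ is small, then
\[
\norm W_{L^1(I_T;L^\infty)}\lesssim T^{-c}Z^{m_1-1},\qquad R^\beta\norm{\chi_Re^{-it\Delta}\chi g(v)}_{L^1(I_T;\Hm)}\lesssim T^{-c}Z^{m_1}.
\]
\end{lemma}

\begin{proof}
\emph{A pointwise bound.} Interpolation between $\Hm$ and $\dot H^1$ gives
\begin{equation}\label{L2piece}
\norm{v_R}_2\lesssim R^{-2\beta/3}Z\le R^{-1/4}Z .
\end{equation}
Take $R_0\sim T^{1/2}$. Apply \eqref{RadSob} to $v_{\le R_0}$ with $\norm{\Gamma v_{\le R_0}}_2\lesssim R_0\alpha$, and to $v_{>R_0}$ with $\norm{\nabla v_{>R_0}}_2\lesssim\alpha$. This gives $|x|^{(N-1)/2}|v|\lesssim T^{-1/16}Z$.

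\emph{Rescaling.} Write $\chi=\sum_{\rho\ge2}\chi_\rho$ and fix $\rho$. Let $\varphi$ be a radial cutoff, equal to $1$ for $\frac14\le|y|\le4$ and supported in $\frac18\le|y|\le8$. With $g_\nu(z)=|z|^{\nu-1}z$, put
\begin{gather*}
w_0(y)=(\bar\Theta v)(\rho y),\qquad w=\varphi w_0,\\
\Omega(t)=\norm w_{H^\gamma}+\norm{w_0}_{L^2_{-N}},\qquad\cA(t)=\norm w_\infty^{m_1-1-\nu}\norm{g_\nu(w)}_{H^\tau}.
\end{gather*}
We have $\norm w_\infty\lesssim\min\{1,(\rho T)^{-1/16}Z\}$. By \eqref{Annulus} with $l=2$, the piece $v_R$ contributes at most $C\rho^{-(N-1)/2}(\lambda\rho)^\gamma R^{-\beta}Z$ to $\norm\Omega_{L^2(I_T)}$. Since $\gamma<\beta$,
\begin{equation}\label{Omega}
\norm\Omega_{L^2(I_T)}\lesssim\rho^{\gamma-\frac{N-1}2}T^{-\gamma}Z\le T^{-\gamma}Z .
\end{equation}

Let $\triangle_hw=w(\cdot+h)-w$. As $w$ has fixed compact support, $\norm{\triangle_hg_\nu(w)}_2\lesssim\norm{\triangle_hw}_2^\nu$. Hence $\norm{g_\nu(w)}_{H^\tau}\lesssim\norm w_{H^{\tau'}}^\nu$ with $\tau'=(\tau+\kappa)/\nu<1$. If $N\ge3$, then $\tau'\le\gamma$. If $N=2$, then $\tau'=\gamma+6\kappa$, and we interpolate \eqref{Omega} with $\norm w_{H^1}\lesssim\rho\alpha$. In both cases $\norm w_{L^2(I_T;H^{\tau'})}\lesssim T^{-(d-1)/2}(\rho T)^{C\kappa}Z$ with $C$ absolute. H\"older's inequality in time and $d\nu\ge2$ give
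\begin{equation}\label{Abound}
\norm\cA_{L^2(I_T)}\lesssim(\rho T)^{-3c+C\kappa}\,T^{\frac{1-d\nu}2}Z^{m_1-1}\le(\rho T)^{-2c}\,T^{-1/2}Z^{m_1-1}.
\end{equation}

For radial functions supported in a fixed annulus, Sobolev norms are equivalent to those in one variable. Since $\tau>\frac12$, a radial $H^\tau$ function with the support of $w$ is bounded, and it is a multiplier on the radial subspaces of $\dot H^{\pm1/2}$. In particular $\norm w_\infty^{m_1-1}\lesssim\cA$. Summing \eqref{Abound} over $\rho$ proves the bound on $W$. This also settles $R=1$, because $\norm{\chi g(v)}_2\lesssim\alpha\norm W_\infty$. From now on $R\ge2$.

\emph{Paralinearization.} Recall the elementary relations
\begin{align*}
|g_\nu(z)-g_\nu(z')|&\sim|z-z'|(|z|+|z'|)^{\nu-1},\\
\operatorname{Re}\big[\overline{(z-z')}(g_\nu(z)-g_\nu(z'))\big]&\sim|z-z'|^2(|z|+|z'|)^{\nu-1}.
\end{align*}
The first one and \eqref{Dg} give $\norm{Dg(w)}_{H^\tau}\lesssim\cA$. We use the second on the Taylor remainder $r_h=\triangle_hg(w)-Dg(w)\triangle_hw$. Put $\varsigma=\gamma+\tau=\beta+\frac12+\kappa<2$. By \eqref{Dg} and Plancherel's theorem,
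\begin{equation}\label{Taylor}
\norm{r_h}_1\lesssim\norm w_\infty^{m_1-1-\nu}\bka{\triangle_hw,\triangle_hg_\nu(w)}\lesssim|h|^\varsigma\,\Omega\cA .
\end{equation}
So the remainder can have almost two derivatives in $L^1$ even when $m_1<2$. This is what allows $N=4$.

In the variable $y$, $Q_R$ becomes $P=\chi_R(2tD_y/\rho)$. Its kernel $k$ is real and radial with mean zero, and $|k(h)|\lesssim K^N\bka{Kh}^{-10N}$, where $K=\lambda\rho$. Define
\[
\cE=P(\chi_*g(w))-1_{K>1}\,\chi_*Dg(w)Pw_0 .
\]
We claim that
\begin{equation}\label{Error}
\int|y|^{-N/2}\bka y\,|\cE|\,dy\lesssim K^{-\varsigma}\,\Omega\cA .
\end{equation}
The weight is locally integrable and bounded away from the origin, and $\norm{g(w)}_1\lesssim\Omega\cA$. If $K\le1$, then $P$ maps $L^1$ to $L^1\cap L^\infty$ uniformly, and \eqref{Error} follows. If $K>1$, then
\[
\cE=\chi_*\int k\,r_h\,dh+g(w)P\chi_*+\int k\,\triangle_h\chi_*\,\triangle_hg(w)\,dh+\chi_*Dg(w)P(w-w_0).
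\]
The first term is bounded by \eqref{Taylor}. In the second, $P\chi_*=O(K^{-2})$. In the fourth, $|P(w-w_0)|\lesssim K^{-2}\Omega$ on the support of $\chi_*$, since the supports are separated. In the third term, the region $|h|>\frac1{16}$ contributes $O(K^{-2})\norm{g(w)}_1$. For $|h|\le\frac1{16}$, the product $\triangle_h\chi_*\,\triangle_hg(w)$ is supported in a fixed annulus, with $L^1$ norm at most
\[
C|h|\,\cA\,\norm{\triangle_hw}_2\lesssim|h|^{1+\min\{\gamma,1\}}\Omega\cA\le|h|^\varsigma\,\Omega\cA .
\]
This proves \eqref{Error}.

\emph{Conclusion.} Choose $\psi=1$ on the support of $\chi_*$, so that $\chi_Re^{-it\Delta}=\psi_Re^{-it\Delta}Q_R$. By gauge invariance, with $w$ and $\cE$ evaluated at $x/\rho$,
\[
Q_R(\chi_\rho g(v))=\Theta\,\cE+1_{K>1}\Big(g_z(w)\,\chi_\rho v_R+g_{\bar z}(w)\,\overline{\chi_\rho\bar\Theta^2v_R}\Big).
\]
By \eqref{L1}, \eqref{Error} and \eqref{Omega}, the first term contributes to the $L^1(I_T;\Hm)$ norm at most a constant times
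\[
R^{\frac12+\kappa}\rho^{\frac N2+\kappa}\Big(\frac T{\rho R}\Big)^\varsigma\rho^{\gamma-\frac{N-1}2}T^{-\gamma}Z\norm\cA_{L^2}=R^{-\beta}\rho^{-\kappa}T^{\frac12+2\kappa}Z\norm\cA_{L^2}.
\]
By the multiplier property, \eqref{Hardy} and \eqref{Conj}, the other two terms contribute at most
\[
CR^{-\beta}\rho^{2\kappa}T^{1/2}Z\norm\cA_{L^2}.
\]
Insert \eqref{Abound}, take $2\kappa\le c$, and sum over $\rho$.
\end{proof}

We can now close the bootstrap. Take $\kappa$ with $8\kappa m_1\le c$. By \eqref{Smooth}, Minkowski's inequality, and Lemmas \ref{Lem-Data} and \ref{Lem-Nonlin},
\[
\norm\zeta_{X([1,T_*])}\lesssim\alpha+\sum_TT^{-c}\big(T^{4\kappa}(\alpha+\cX)\big)^{m_1}\lesssim\alpha+(\alpha+\cX)^{m_1}.
\]
With Lemma \ref{Lem-Source} this gives \eqref{Boot}, and then the bounds on $t^\gamma v$ and $W$ in \eqref{Apriori}.

For the decay rate, suppose $\sigma_r<\sigma<\frac{d-1}3$ and take $\kappa$ so small that $\sigma<2\beta/3$. Let $F=e^{-it\Delta}v$ and $t\in I_T$. By \eqref{L2piece}, and by \eqref{vEq} with the bounds on $W$ and $S$,
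\[
\norm{|x|^\sigma F(t)}_2\lesssim\alpha T^{4\kappa},\qquad\norm{F(t)-F(T)}_2\lesssim\alpha\big(T^{-c/2}+T^{\kappa^2-\gamma}\big).
\]
Since $c$ does not depend on $\kappa$, interpolation and summation over $T$ give $\norm{|x|^{\sigma_r}F(t)}_2\lesssim\alpha$ for small $\kappa$. Sobolev's inequality for $\bar\Theta v$ yields $\norm{v(t)}_r\lesssim\alpha t^{-\sigma_r}$. Larger $r$ follow, with some $\mu>0$, by interpolation with the $H^1$ bound. Proposition \ref{Prop-Apriori} is proved.

\subsection{Bootstrap Conclusions}

Let $u_0\in\cM$, so that $\TC=\infty$ and \eqref{Apriori} holds. By \eqref{vEq} and \eqref{Source}, $|\frac d{dt}M(v)|\lesssim\norm v_\cY^2$. So $M(v)$ converges at the rate $\alpha^2t^{-2\gamma}$. Moreover,
\[
M(\phi_\omega)=M(u)-M(v)-\bka{\phi_\omega,\eps},\qquad|\bka{\phi_\omega,\eps}|\lesssim\norm v_r .
\]
Hence $\omega(t)$ has a limit $\omega_+$, and $|\omega(t)-\omega_+|\lesssim\alpha t^{-\mu}$. This proves \eqref{Decay} and $|\omega_+-\omega_0|\le C\alpha$.

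Next let $Z=\norm v_\cS+\norm{\nabla v}_\cS$ on a bounded interval $[1,T]$. It is finite by the local theory. Both $\chi g(v)$ and its gradient are $O(\alpha^cZ)$ in $\cS'$. The Strichartz estimates, \eqref{HighFreq}, the Christ--Kiselev lemma and \eqref{Deriv} give
\[
\norm\zeta_\cS+\norm{\nabla\zeta}_\cS+\norm{P_{>1}\nabla\zeta}_{L^2\cY}+\norm{\nabla S}_{L^2\cY'}\lesssim\alpha+\alpha^cZ .
\]
Since $\gamma>0$, \eqref{Holder} shows that $S$ is $O(\alpha)$ in a dual Strichartz space. This bounds $v-\zeta$ and $P_{\le1}\nabla(v-\zeta)$ in $\cS$. The dual of the second estimate in \eqref{HighFreq}, with the Christ--Kiselev lemma, bounds $P_{>1}\nabla(v-\zeta)$ in $\cS$ by $\norm{\nabla S}_{L^2\cY'}$. Thus $Z\lesssim\alpha+\alpha^cZ$, and $Z\lesssim\alpha$ uniformly in $T$. The same estimates on late time intervals show that $e^{-it\Delta}v(t)$ is Cauchy in $H^1$. This proves \eqref{Scatter}.

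If the eigenvalues $\pm e_+$ are absent, delete $b_\pm$ throughout. Lemma \ref{Lem-Energy} then keeps every solution in $\cU$, and \eqref{Transfer} needs no condition at $T_*$. The rest is unchanged, which proves Proposition \ref{Prop-Stable}.

\section{Escape Case}\label{Sec-Escape}

Let $u_0\notin\cM$, so that $\TC<\infty$. Let $C_2$ be a large constant, and take $\overline{\alpha_0}\ll\delta/C_2$. By Lemma \ref{Lem-Energy}, $|b_+|$ grows exponentially after $\TC$ and reaches $C_2\alpha_0$ at a finite time $\TEx$. At that time $u$ is within $O(C_2\alpha_0)$ of the orbit of $\phi_{\omega_0}$ in $H^1$.

Let $(\omega_+,\theta_+)$ minimize $\norm{u(\TEx)-\phi_\omega e^{i\theta}}_{L^2_{loc}}$ over $\cI\times[0,2\pi]$. The triangle inequality and positivity of the profiles give $\norm{\phi_{\omega_+}-\phi_{\omega_0}}_{L^2_{loc}}\lesssim C_2\alpha_0$. By Assumption 1, $\omega\mapsto\phi_\omega$ is an injective immersion of the compact interval $\cI$ into $L^2_{loc}$. So $|\omega_+-\omega_0|\lesssim C_2\alpha_0$. The coordinate $b_+$ vanishes at $\phi_{\omega_+}e^{i\theta_+}$ and is Lipschitz for the $L^2_{loc}$ norm. Hence
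\[
C_2\alpha_0=|b_+(\TEx)|\le C_3\norm{u(\TEx)-\phi_{\omega_+}e^{i\theta_+}}_{L^2_{loc}},
\]
with $C_3$ independent of $C_2$. Taking $C_2\ge2C_3$ completes the proof of Theorem \ref{Thm}.

\section{Long-Range Case}\label{Sec-Long}

We prove Proposition \ref{Prop-Sharp}. The first step is the classical argument against scattering \cite{Barab}. Suppose that a radial solution satisfies \eqref{Scatter}. Let $\Psi=e^{it\Delta}\Psi_0$ with $\hat\Psi_0\in C_c^\infty(\R^N\setminus0)$. Then
\[
\frac d{dt}\int u\bar\Psi=i\int\big(g(u)-V_0u\big)\bar\Psi .
\]
Outside a region $|x|\sim t$, $\Psi$ is $O((t+|x|)^{-k})$ for all $k$. Inside it, $V_0$ and the soliton are negligible, and $u\to0$ uniformly by \eqref{RadSob}. In the variable $x/2t$, which there ranges over a fixed annulus, $(2it)^{N/2}\bar\Theta u\to\hat v_+$ in $L^2$ and $(2it)^{N/2}\bar\Theta\Psi\to\hat\Psi_0$ uniformly. Since $m\le2$, as $t\to\infty$,
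\[
\frac d{dt}\int u\bar\Psi=i(2t)^{-\frac N2(m-1)}\Big(c_0\int|\hat v_+|^{m-1}\hat v_+\overline{\hat\Psi_0}+o(1)\Big).
\]
The function $\int u\bar\Psi$ is bounded and $\frac N2(m-1)\le1$. So the integral on the right vanishes for every $\Psi_0$, and $v_+=0$. Then \eqref{Scatter} gives
\begin{equation}\label{Same}
M(u)=M(\phi_{\omega_+}),\qquad E(u)=E(\phi_{\omega_+}).
\end{equation}

Now apply Section \ref{Sec-Decomp} with $\omega_*=\omega_0$. Fix $0\ne\eta_0\in\cP_cC_c^\infty$. For small $s>0$, take
\[
u_0=\phi_*+\mathfrak b(\omega_*,0,s\eta_0)Y_++s\eta_0\in\cM .
\]
Since $\mathfrak b$ is Lipschitz and $\mathfrak b(\omega_*,0,0)=0$, we have $\alpha\sim s$. By Lemma \ref{Lem-Energy} the solution stays within $C\alpha$ of the orbit of $\phi_*$. Put $\mathcal F=E+\omega_*M$. The orthogonality relations give
\[
M(u_0)-M(\phi_*)=O(s^2),\qquad\mathcal F(u_0)-\mathcal F(\phi_*)=\tfrac12s^2\bka{\bL\eta_0,\eta_0}+o(s^2).
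\]
If \eqref{Same} held, the first relation would give $\omega_+-\omega_*=O(s^2)$. Then $\mathcal F(u_0)-\mathcal F(\phi_*)=\mathcal F(\phi_{\omega_+})-\mathcal F(\phi_*)=O(s^4)$. For small $s$ this contradicts Lemma \ref{Lem-Coercive}. Proposition \ref{Prop-Sharp} follows.

\end{document}
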